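\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\hfill$\square$\medskip}

\def\Qset{{\mathbb Q}}
\def\Kset{{\mathbb K}}
\def\Eset{{\mathbb E}}
\def\Dscr{{\cal D}}
\def\Escr{{\cal E}}
\def\Lscr{{\cal L}}
\def\Nscr{{\cal N}}
\def\Pscr{{\cal P}}
\def\Rscr{{\cal R}}
\def\Sscr{{\cal S}}
\def\Tscr{{\cal T}}
\def\Wscr{{\cal W}}
\def\Inv{{\rm Inv}}
\def\sgn{{\rm sgn}}
\def\ev{{\rm ev}}
\def\diag{{\rm diag}}
\def\rr{{\rm r}}
\def\cc{{\rm c}}
\def\eps{\epsilon}

\begin{document}

\title{On deciding identities for minors of quantum matrices of all sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A general identity on minors, such as those of Laplace and Pl\"ucker, is an
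infinite family of relations on matrices of unbounded size. We consider
families of arbitrary degree whose coefficients are built from signs, inversion
numbers, linear equations on the sizes of index sets and other finite-state
data. We give an algorithm deciding whether such a family is valid for all
sizes. It is exact for ordinary minors, and for quantum minors it works modulo
any prescribed power of $q-1$. For graded quadratic families, a second
algorithm, based on planar matchings, decides exact validity for quantum
minors. For unrestricted families, exact validity in the quantum case has no
primitive recursive test.
\medskip

\emph{MSC-class}: 16T20, 15A15, 05E99, 68W30
\end{abstract}


\section{Introduction} \label{sec:intr}

The algebra of $n\times n$ \emph{quantum matrices} has generators $x_{ij}$
which satisfy Manin's relations: for $i<\ell$ and $j<k$,
\begin{gather}
x_{ij}x_{ik}=qx_{ik}x_{ij},\qquad x_{ij}x_{\ell j}=qx_{\ell j}x_{ij},
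\label{eq:manin}\\
x_{ik}x_{\ell j}=x_{\ell j}x_{ik},\qquad
x_{ij}x_{\ell k}-x_{\ell k}x_{ij}=(q-q^{-1})x_{ik}x_{\ell j}. \nonumber
\end{gather}
Much of the work with this algebra rests on identities between its quantum
minors $[I|J]$. Danilov and Karzanov~\cite{DK}, extending the commutative
theory of~\cite{DKK}, characterized the valid homogeneous quadratic relations
in terms of planar matchings. This gave them an algorithm for testing any
single relation.

The identities found in the literature, however, are seldom single relations. A
typical one, for flag minors, reads
\begin{equation} \label{eq:plucker}
\sum\nolimits_{a\in I-J}(-q)^{\Inv(a,I-a)-\Inv(a,J)}\,[J\cup a]\,[I-a]=0,
\end{equation}
where $\Inv(A,B)$ counts the pairs $(a,b)\in A\times B$ with $a>b$. It is
asserted for every $n$ and all $I,J\subseteq[n]:=\{1,\ldots,n\}$ with
$|I|\ge|J|+2$. The numbers of variables and of terms are unbounded, so testing
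instances does not prove it. In~\cite[Sec.~6.6]{DK} each statement of this kind
is proved by a specially designed involution. The same difficulty is present
for $q=1$. For hypergeometric sums, the passage from instances to all values of
the parameters was made automatic by Zeilberger and Wilf~\cite{Z90,WZ}. Our
purpose is to do this for identities on minors.

We describe a family of relations by a finite object called a \emph{formula}.
Its terms are products of $d$ minors, where the \emph{degree} $d$ is arbitrary
but does not depend on $n$. A formula may sum over subsets, with signs and
powers of $q$ given by inversion numbers, subject to linear equations on the
sizes of the subsets and to finite-state conditions on their positions. The
results are as follows.

(i) For ordinary minors, it is decidable whether a formula of any degree is
valid for all sizes (Theorem~\ref{tm:ord}). In fact, one can compute a nonzero
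polynomial that vanishes at the size of a smallest counterexample.

(ii) For quantum minors, it is decidable whether a formula of any degree is
valid for all sizes modulo a given power of $q-1$ (Theorem~\ref{tm:mod}).

(iii) Exact validity for quantum minors is decidable for \emph{graded
quadratic} formulas (Theorem~\ref{tm:quad}). This class contains the
generalized Laplace expansion, and with it~\eqref{eq:plucker}. Every valid
formula in the class has a finite proof by induction on planar matchings.

(iv) The algorithms in (i) and (ii) are primitive recursive. No primitive
recursive algorithm decides exact validity of arbitrary quantum formulas
(Theorem~\ref{tm:hard}).

We do not know whether this last problem is decidable at all; see
Section~\ref{sec:concl}.
\smallskip

Here are the ideas we borrow. For (i) we compute the Gaussian norm of the
left-hand side of a formula. A duality turns this average over $n\times n$
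matrices into an average over $d\times d$ matrices, in which $n$ survives only
as an exponent. Dualities of this sort are well known for moments of
characteristic polynomials, see e.g.~\cite{FR}; we need a version for arbitrary
minors. The dimension count of Lipshitz and Zeilberger~\cite{Lip,Z90} then gives
a recurrence in $n$. A similar use of recurrences, for automata with counters,
is made in~\cite{BCKN}. For (iii) we combine the criterion of~\cite{DK} with a
noncommutative form of the ``Hilbert method'' of automata theory~\cite{SMK}.
Division rings were used in equivalence problems earlier, in~\cite{HK}.

Two related problems should be distinguished from ours. Zeilberger's holonomic
ansatz~\cite{Z07} evaluates determinants with prescribed entries, whereas our
entries are indeterminates. Equality of weighted automata is decidable by
Sch\"utzenberger~\cite{Sch}, and this has been used to compare families of
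matrices of all sizes~\cite{Chu}. That test compares coefficients term by term.
It does not suffice here, because products of minors are linearly dependent.
\smallskip

The plan is as follows. Section~\ref{sec:prelim} defines formulas.
Sections~\ref{sec:ord}, \ref{sec:mod} and~\ref{sec:quad} establish (i), (ii)
and~(iii), respectively. Section~\ref{sec:ex} works out an example,
Section~\ref{sec:hard} proves~(iv), and Section~\ref{sec:concl} contains an
open question and two extensions. The proofs of two technical propositions are
placed in Appendices~A and~B.


\section{Preliminaries} \label{sec:prelim}

\subsection{Minors.}
Let $\Rscr_n$ be the $\Qset[q^{\pm1}]$-algebra generated by $x_{ij}$,
$i,j\in[n]$, subject to~\eqref{eq:manin}; here $q$ is an indeterminate. The
lexicographically ordered monomials form a basis of $\Rscr_n$, see~\cite{BG}.
Rectangular matrices are treated as submatrices of square ones. For
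$I=\{i_1<\cdots<i_k\}$ and $J=\{j_1<\cdots<j_k\}$, put
$$
[I|J]:=\sum\nolimits_{\sigma\in S_k}(-q)^{\ell(\sigma)}
x_{i_1j_{\sigma(1)}}\cdots x_{i_kj_{\sigma(k)}},
$$
where $\ell(\sigma)$ is the number of inversions. We agree that
$[\emptyset|\emptyset]=1$, and that $[I|J]=0$ when $|I|\ne|J|$. The ordinary
minors of a matrix of commuting indeterminates $\xi_{ij}$ are denoted by
$\langle I|J\rangle$, with the same conventions.

\subsection{Formulas.} \label{ssec:form}
Fix a finite alphabet $\Sigma$ and put
$\Omega_d:=\Sigma\times2^{[d]}\times2^{[d]}$. Consider a word $w=w_1\ldots w_n$
with letters $w_i=(p_i,R_i,C_i)\in\Omega_d$. Its \emph{pattern} is
$p_1\ldots p_n$. The word determines the sets $I_e:=\{i\colon e\in R_i\}$ and
$J_e:=\{i\colon e\in C_i\}$ for $e\in[d]$, and the products
$$
[w]:=[I_1|J_1]\cdots[I_d|J_d],\qquad
\langle w\rangle:=\langle I_1|J_1\rangle\cdots\langle I_d|J_d\rangle .
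$$
The pattern will record the free data of an identity, such as the sets $I,J$
in~\eqref{eq:plucker}.

Let $\Wscr$ be the $\Qset[q^{\pm1}]$-algebra with invertible generators
$a_i,b_i,t_i$, $i\in[h]$, where $a_ib_i=qb_ia_i$ and all other pairs commute.
The monomials $b^\kappa a^\lambda t^\mu$ form a basis of it. Define the linear
map $\ev:\Wscr\to\Qset[q^{\pm1}]$ by sending such a monomial to 1 if $\mu=0$,
and to 0 otherwise. Informally, $a_i$ increases the $i$-th counter, $b_i$
contributes $q$ raised to the current value of this counter, and $t_i$ imposes
a linear equation.
\medskip

\noindent\textbf{Definition.} A \emph{formula of degree} $d$ consists of square
matrices $A(\omega)$, $\omega\in\Omega_d$, a row $\alpha$ and a column $\beta$,
all of the same size and with entries in $\Wscr$. Its \emph{coefficients} are
$$
c(w):=\ev\big(\alpha A(w_1)\cdots A(w_n)\beta\big),
$$
and its \emph{value} at $p\in\Sigma^n$ is
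\begin{equation} \label{eq:Z}
Z(p):=\sum\big(c(w)\,[w]\colon w\in\Omega_d^n\mbox{ has pattern }p\big)
\in\Rscr_n .
\end{equation}
The formula is \emph{valid} if $Z(p)=0$ for all $n$ and $p$. It is \emph{valid
modulo} $(q-1)^k$ if every $Z(p)$ is divisible by $(q-1)^k$. An \emph{ordinary
formula} and its validity are defined in the same way, with entries in
$\Qset[t_1^{\pm1},\ldots,t_h^{\pm1}]$ and with $\langle w\rangle$ in place of
$[w]$.
\medskip

The numbers $d,h$, the alphabet and the size of the matrices are all part of
the input of our algorithms.

\subsection{What formulas can express.}
Consider a sum over the ordered partitions $(B_1,\ldots,B_s)$ of $[n]$, with
empty blocks allowed. Suppose that the block containing $i$ determines the
letter $w_i$. Give block $u$ the weight $(\prod_v b_v^{\gamma_{uv}})\,a_u$,
where the $\gamma_{uv}$ are integers, and let $A(\omega)$ be the sum of the
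weights of the blocks with letter $\omega$. Then a partition is counted with
the coefficient
$$
q^{\,\sum_{u,v}\gamma_{uv}\Inv(B_u,B_v)}.
$$
To impose an equation $\sum_um_u|B_u|=m$, multiply the weight of block $u$ by
$t_1^{m_u}$, and $\alpha$ by $t_1^{-m}$. Sums over auxiliary blocks produce
binomial and $q$-binomial coefficients.

Matrices supply a finite memory. They can hold the parities needed for the
signs $(-1)^{\Inv(B_u,B_v)}$, and they can check conditions such as ``$B_u$ is
an interval'' or ``$B_u$ and $B_v$ interlace''. Finally, direct sums of
matrices add the values of formulas. So the two sides of an identity can be
subtracted, even when they sum over different objects. Row $i$ and column $i$
are read at the same moment, so identities on principal minors are included.


\section{Identities on ordinary minors} \label{sec:ord}

\begin{theorem} \label{tm:ord}
Given an ordinary formula of any degree, one can compute a nonzero polynomial
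$P\in\Qset[s]$ with the following property: if the formula is not valid, and
$n$ is the least length of a pattern $p$ with $Z(p)\ne0$, then $P(n)=0$.
Consequently, validity of ordinary formulas is decidable, by a primitive
recursive algorithm.
\end{theorem}

We need two lemmas. For commuting variables $u=(u_1,u_2,\ldots)$ and a second
copy $\bar u$ of them, let $\Eset$ be the linear functional on $\Qset[u,\bar u]$
such that $\Eset(u^\kappa\bar u^\lambda)=\prod_i\kappa_i!$ if $\kappa=\lambda$,
and 0 otherwise. This is the complex Gaussian average. We use two evident
properties of it.

(E1) For $f\in\Qset[u]$, the number $\Eset(f\bar f)$ is nonnegative, and it is
zero only if $f=0$. Here $\bar f:=f(\bar u)$.

(E2) The number $\Eset(\prod_{s\in S}u_{i(s)}\prod_{s\in S'}\bar u_{j(s)})$
counts the bijections $g:S\to S'$ with $j\circ g=i$.
\smallskip

Let $y=(y_{ef})$ be a $d\times d$ matrix of new variables. Denote its minors by
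$y(R|R')$, with the same conventions as before. For a word $w$, put
$$
\eps(w):=(-1)^{\sum_{e<f}(\Inv(I_e,I_f)+\Inv(J_e,J_f))}.
$$

\begin{lemma} \label{lm:dual}
Let $w,w'\in\Omega_d^n$ have letters $(p_i,R_i,C_i)$ and $(p'_i,R'_i,C'_i)$.
Then
\begin{equation} \label{eq:dual}
\Eset\big(\langle w\rangle\,\overline{\langle w'\rangle}\big)
=\eps(w)\eps(w')\;
\Eset\Big(\prod\nolimits_{i=1}^n y(R_i|R'_i)\;\bar y(C_i|C'_i)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Consider the subsets $U:=\{(i,e)\colon e\in R_i\}$ and
$V:=\{(i,e)\colon e\in C_i\}$ of $[n]\times[d]$, and the sets $U',V'$ obtained
from $w'$ in the same way. Order $[n]\times[d]$ lexicographically in two ways:
the first order compares $e$ before $i$, and the second compares $i$ before
$e$. A bijection $g:S\to S'$ between subsets has signs $\sgn_1g$ and $\sgn_2g$
with respect to these orders. They satisfy
$\sgn_1g=\eps(S)\eps(S')\,\sgn_2g$, where $\eps(S)$ is the sign of the
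permutation taking one order on $S$ to the other. Note that
$\eps(w)=\eps(U)\eps(V)$.

By a \emph{square} we mean four bijections
$$
\sigma:U\to V,\quad \sigma':U'\to V',\quad \rho:U\to U',\quad \tau:V\to V'
$$
such that $\tau\sigma=\sigma'\rho$, the maps $\sigma,\sigma'$ preserve the
coordinate $e$, and the maps $\rho,\tau$ preserve the coordinate $i$.

Expanding the minors gives
$\langle w\rangle=\sum_\sigma\sgn_1\sigma\prod_{u\in U}\xi_{i(u),i(\sigma u)}$,
where $\sigma:U\to V$ preserves $e$. (The sum is empty if some
$|I_e|\ne|J_e|$.) Expand $\langle w'\rangle$ likewise. By~(E2), a pair
$\sigma,\sigma'$ is counted once for each bijection $\rho:U\to U'$ such that
both $\rho$ and $\sigma'\rho\sigma^{-1}$ preserve $i$. Hence the left side
of~\eqref{eq:dual} is the sum of $\sgn_1\sigma\,\sgn_1\sigma'$ over all squares.

Symmetrically,
$\prod_iy(R_i|R'_i)=\sum_\rho\sgn_2\rho\prod_{u\in U}y_{e(u),e(\rho u)}$, where
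$\rho$ preserves $i$. So the average on the right side is the sum of
$\sgn_2\rho\,\sgn_2\tau$ over the same squares. Finally, each square satisfies
$$
\sgn_1\sigma\,\sgn_1\sigma'=\sgn_1\rho\,\sgn_1\tau
=\eps(w)\eps(w')\,\sgn_2\rho\,\sgn_2\tau .
$$
\end{proof}

Let $t'$ be a copy of $t=(t_1,\ldots,t_h)$, and put
$\Pscr:=\Qset[y,\bar y,t^{\pm1},t'^{\pm1}]$. The functional
$\Lscr:\Pscr\to\Qset$ takes the constant term in $t,t'$ and then applies
$\Eset$. The next lemma is proved by the method of~\cite{Lip,Z90}.

\begin{lemma} \label{lm:rec}
Let a square matrix $T$, a row $\gamma$ and a column $\delta$ over $\Pscr$ be
given, and let $\nu_n:=\Lscr(\gamma T^n\delta)$. One can compute a nonzero
$P\in\Qset[s]$ which vanishes at the least $n$ with $\nu_n\ne0$, if such an $n$
exists.
\end{lemma}

\begin{proof}
List the variables of $\Pscr$ as $\eta_1,\ldots,\eta_M$. Put
$y_{ef}^*:=\bar y_{ef}$, $\bar y_{ef}^*:=y_{ef}$, and $\eta^*:=\eta^{-1}$ for
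$\eta$ among $t,t'$. Define $\nabla_j:=\partial/\partial\eta_j-\eta_j^*$. A
check on monomials shows that $\Lscr(\nabla_jG)=0$ for all $G\in\Pscr$. By the
Leibniz rule, for every multi-index $\lambda\ge0$,
\begin{equation} \label{eq:parts}
\Lscr(H\,\nabla^\lambda G)=(-1)^{|\lambda|}\Lscr\big((\partial^\lambda H)\,G\big).
\end{equation}

Consider $F:=\sum_n\gamma T^n\delta\,z^n\in\Pscr[[z]]$. By Cramer's rule,
$F=G_0/V$ with $G_0,V\in\Qset[z,\eta]$, where $V$ is $\det(1-zT)$ multiplied by
a positive power of $\prod_it_it'_i$. Let $\Delta:=\max(\deg G_0,\deg V+1)$ and
$\theta:=z\,\partial/\partial z$. Each of the operators $z,\theta,\nabla_j$
sends a fraction $G/V^m$ with $G\in\Qset[z,\eta]$ to a fraction $G'/V^{m+1}$
with $G'\in\Qset[z,\eta]$ and $\deg G'\le\deg G+\Delta$.

Take $K:=(M+2)\Delta^{M+1}$. The expressions $\nabla^\lambda z^i\theta^jF$ with
$|\lambda|+i+j\le K$ all have the form $G/V^{K+1}$ with
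$\deg G\le(K+1)\Delta$. So they lie in a space of dimension
$$
\binom{(K+1)\Delta+M+1}{M+1}\le\Delta^{M+1}\binom{K+M+2}{M+1}
<\binom{K+M+2}{M+2}.
$$
The last number is the number of these expressions. Solving a linear system, we
therefore find a relation
\begin{equation} \label{eq:rel}
\sum\nolimits_\lambda\nabla^\lambda L_\lambda F=0,
\end{equation}
where each $L_\lambda$ has the form $\sum_iz^iP_{\lambda,i}(\theta)$ with
$P_{\lambda,i}\in\Qset[s]$, and not all $P_{\lambda,i}$ are zero.

Choose $\kappa$ minimal, in the componentwise order, among the $\lambda$ for
which some $P_{\lambda,i}\ne0$. Multiply~\eqref{eq:rel} by $\eta^\kappa$ and
apply $\Lscr$ to the coefficient of each power of $z$. We have
$\partial^\lambda\eta^\kappa=0$ unless $\lambda\le\kappa$, and
$\partial^\kappa\eta^\kappa$ is a nonzero constant. Hence~\eqref{eq:parts}
gives $L_\kappa(\sum_n\nu_nz^n)=0$.

Let $i$ be least with $P_{\kappa,i}\ne0$, and put $P:=P_{\kappa,i}$. If $n$ is
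least with $\nu_n\ne0$, then the coefficient of $z^{n+i}$ in the last equation
is $P(n)\nu_n$. Thus $P(n)=0$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{tm:ord}.} Put
$$
\nu_n:=\sum\nolimits_{p\in\Sigma^n}\Eset\big(Z(p)\overline{Z(p)}\big).
$$
By~(E1), $\nu_n=0$ if and only if $Z(p)=0$ for all $p\in\Sigma^n$.

The sign $\eps(w)$ can be accumulated while $w$ is read from left to right, if
one remembers the parities of the $2d$ numbers $|I_e\cap[i]|$ and
$|J_e\cap[i]|$. Enlarging the matrices by the factor $4^d$, we obtain
$\tilde\alpha,\tilde A,\tilde\beta$ whose coefficients are $\eps(w)c(w)$. Let
$\tilde\alpha',\tilde A',\tilde\beta'$ be their copies in the variables $t'$,
and put
$$
T:=\sum_{p\in\Sigma}\ \sum_{R,C,R',C'\subseteq[d]}
y(R|R')\,\bar y(C|C')\;\tilde A(p,R,C)\otimes\tilde A'(p,R',C').
$$
The expansion of $T^n$ runs over the pairs of words with equal patterns. So
Lemma~\ref{lm:dual} gives
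$$
\nu_n=\Lscr\big((\tilde\alpha\otimes\tilde\alpha')\,T^n\,
(\tilde\beta\otimes\tilde\beta')\big),
$$
and Lemma~\ref{lm:rec} provides $P$. This justifies the following procedure.
\smallskip

\noindent\textbf{Algorithm.} Form $T$, find a relation~\eqref{eq:rel}, and
extract $P$. Compute $\nu_n$ for each nonnegative integer root $n$ of $P$. The
formula is valid if and only if all these numbers are zero.
\smallskip

The size of the linear system is bounded explicitly, and the roots of $P$ are
bounded in terms of its coefficients. Hence the procedure is primitive
recursive. \hfill$\square$


\section{Quantum identities of arbitrary degree} \label{sec:mod}

Put $\hbar:=q-1$. Let $N:\Rscr_n\to\Qset[q^{\pm1}][\xi]$ be the linear
bijection which sends each ordered monomial in the $x_{ij}$ to the same
monomial in the $\xi_{ij}$. Bringing a product of quantum minors to ordered
form takes an unbounded number of commutations. Modulo $\hbar^k$, however, the
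result differs from the commutative product in boundedly many entries at a
time. This leads to the next assertion, proved in Appendix~A.

\begin{prop} \label{pr:red}
Given a formula of degree $d$ with values $Z(p)$, and $k\ge1$, one can construct,
primitive recursively, ordinary formulas of degree $d+2k-2$ whose values
$Z_0(p),\ldots,Z_{k-1}(p)$ satisfy
$$
N(Z(p))\equiv\sum\nolimits_{j<k}\hbar^jZ_j(p)\pmod{\hbar^k}
\qquad\mbox{for all patterns $p$.}
$$
\end{prop}

Thus $Z(p)$ is divisible by $\hbar^k$ if and only if all $Z_j(p)$ vanish.
Applying Theorem~\ref{tm:ord} to the $k$ ordinary formulas, we obtain

\begin{theorem} \label{tm:mod}
There is a primitive recursive algorithm which, given a formula of any degree
and a number $k$, decides whether the formula is valid modulo $(q-1)^k$.
\end{theorem}


\section{Quadratic identities} \label{sec:quad}

We now turn to exact validity. In this section scalars are extended to
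$\Kset:=\Qset(q)$.

We recall some terminology of~\cite{DK}. Fix disjoint sets $X^\rr,Y^\rr$ of
rows and disjoint sets $X^\cc,Y^\cc$ of columns such that
\begin{equation} \label{eq:size}
2|X^\rr|+|Y^\rr|=2|X^\cc|+|Y^\cc|.
\end{equation}
A \emph{cortege} on these sets is $S=(I|J,I'|J')$ with $|I|=|J|$, $|I'|=|J'|$,
$$
I\cap I'=X^\rr,\quad I\triangle I'=Y^\rr,\quad
J\cap J'=X^\cc,\quad J\triangle J'=Y^\cc.
$$
We write $[S]:=[I|J][I'|J']$. An element of $Y^\rr\sqcup Y^\cc$ is \emph{white}
if it occurs in the first minor, and \emph{black} otherwise.

Place $Y^\rr$ on the upper half of a circle and $Y^\cc$ on the lower half, both
increasing from left to right. A perfect matching $M$ of these points is
\emph{planar} if its chords do not cross. Its couples are $R$-, $C$- or
$RC$-\emph{couples}, according as they join two rows, two columns, or a row and
a column. It is \emph{feasible} for $S$ if each $R$- or $C$-couple has two
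colors and each $RC$-couple has one. In that case let $\zeta(S,M)$ be the
number of $R$- and $C$-couples whose smaller element is white. Note that,
by~\eqref{eq:size}, every coloring which obeys this color rule for $M$ comes
from a cortege.

We use the main result of~\cite{DK} in the following form.

\begin{theorem}[Danilov and Karzanov] \label{tm:DK}
Let $c(S)$ be elements of a $\Kset$-vector space. Then
$\sum_Sc(S)\otimes[S]=0$ if and only if every planar matching $M$ satisfies
\begin{equation} \label{eq:DK}
\sum\big(q^{\zeta(S,M)}c(S)\colon M\mbox{ is feasible for }S\big)=0.
\end{equation}
\end{theorem}

Here is the translation. By choosing a basis and clearing denominators, we may
assume that $c(S)\in{\mathbb Z}[q^{\pm1}]$. Then the relation equates two sums
of terms of the form $q^m[S]$. If $M$ is feasible for both $S$ and $S'$, the
exponent $\zeta^\circ-\zeta^\bullet$ assigned in~\cite{DK} to the exchange of
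$S$ for $S'$ equals $\zeta(S,M)-\zeta(S',M)$. So $q$-balancedness is the same
as~\eqref{eq:DK}, and the theorem follows from Corollary~5.2 and Theorems~3.2
and~7.1 of~\cite{DK}.
\smallskip

Let $\Tscr$ be a \emph{quantum torus} over $\Kset$, that is, the algebra with
finitely many invertible generators $u_i$ and relations
$u_iu_j=\lambda_{ij}u_ju_i$ for $i<j$, where $\lambda_{ij}\in\Kset^*$.
\medskip

\noindent\textbf{Definition.} A \emph{graded quadratic formula} consists of
disjoint finite alphabets $\Sigma^\rr,\Sigma^\cc$, a row $\alpha\in\Tscr^r$, a
column $\beta\in\Tscr^r$, and two $r\times r$ matrices $A_p^\circ,A_p^\bullet$
over $\Tscr$ for each letter $p$. The matrices of row letters are required to
commute with those of column letters.

An \emph{instance} is a choice of sets satisfying~\eqref{eq:size}, together
with a labeling of $Y^\rr$ by $\Sigma^\rr$ and of $Y^\cc$ by $\Sigma^\cc$. Given
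a cortege $S$, take for each element with label $p$ the matrix $A_p^\circ$ or
$A_p^\bullet$, according to its color. Let $A(S)$ be the product of these
matrices, first over $Y^\rr$ and then over $Y^\cc$, in increasing order. The
formula is \emph{valid} if every instance satisfies
\begin{equation} \label{eq:graded}
\sum\nolimits_S\alpha A(S)\beta\otimes[S]=0.
\end{equation}

\noindent\underline{\em Remark 1.} The main difference from
Section~\ref{ssec:form} is that the coefficients stay in $\Tscr$ and are not
evaluated. The monomials of $\Tscr$ record sizes of index sets, and reordering
their factors produces the inversion numbers. So~\eqref{eq:graded} asserts one
scalar relation for each monomial, whence the word ``graded''. Also, as for the
universal identities of~\cite{DK}, the coefficients do not depend on the common
rows and columns $X^\rr,X^\cc$.

\begin{theorem} \label{tm:quad}
Validity of graded quadratic formulas is decidable.
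\end{theorem}

To prove this, we first describe the sums~\eqref{eq:DK} recursively. For two
row letters or two column letters $p,p'$, define a map on matrices by
$$
\phi_{pp'}(x):=qA_p^\circ\,x\,A_{p'}^\bullet+A_p^\bullet\,x\,A_{p'}^\circ .
$$
For a row letter $p$ and a column letter $p'$, put
$G_{pp'}:=A_p^\circ A_{p'}^\circ+A_p^\bullet A_{p'}^\bullet$. Let $\Sscr^\rr$ be
the smallest multiplicative monoid of matrices which is closed under the maps
$\phi_{pp'}$ with $p,p'\in\Sigma^\rr$. Define $\Sscr^\cc$ likewise. Let $\Sscr$
be the monoid generated by $\Sscr^\rr$, $\Sscr^\cc$ and all $G_{pp'}$.

\begin{lemma} \label{lm:S}
The formula is valid if and only if $\alpha x\beta=0$ for all $x\in\Sscr$.
\end{lemma}

\begin{proof}
Consider an instance and a planar matching $M$. Its $RC$-couples join rows
$i_1<\cdots<i_m$ to columns $j_1<\cdots<j_m$, in this order. The remaining rows
fall into $m+1$ consecutive groups, each matched within itself, and so do the
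remaining columns.

A noncrossing matching of a group is empty, or is a concatenation of two
smaller ones, or consists of one couple enclosing a smaller one. Sum the
product of the matrices of the group over the feasible colorings, with the
weights $q^\zeta$. In the three cases we get the unit matrix, a product, or a
value of some $\phi_{pp'}$. So the sums obtained from groups of rows are
exactly the elements of $\Sscr^\rr$, and similarly for columns.

Row and column matrices commute. Therefore the left side of~\eqref{eq:DK}
equals
$$
\alpha\,s_0s'_0\,G_1\,s_1s'_1\cdots G_m\,s_ms'_m\,\beta,
$$
where $s_l\in\Sscr^\rr$, $s'_l\in\Sscr^\cc$, and $G_l$ is the matrix $G_{pp'}$
for the labels of $i_l,j_l$. Conversely, every element of $\Sscr$ is a product
of this form and arises from some instance and matching. It remains to apply
Theorem~\ref{tm:DK}.
\end{proof}

If $\Tscr=\Kset$, the linear span of $\Sscr$ is finite-dimensional and can be
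computed directly. In general it is infinite-dimensional. Its span over $\Tscr$
is of no use either, since the maps $\phi_{pp'}$ multiply on both sides. We
work instead with the two-sided linear equations that hold on $\Sscr$.

A \emph{form} is a finite sum $f=\sum a\,{\bf x}_{ij}\,b$ with $a,b\in\Tscr$,
where the ${\bf x}_{ij}$, $i,j\in[r]$, are symbols. The forms make up the
$\Tscr$-bimodule $\Escr=(\Tscr\otimes_\Kset\Tscr)^{r^2}$. A form can be
evaluated at a matrix and composed with $\phi_{pp'}$. The ring $\Tscr$ is a
Noetherian domain~\cite{BG}, so it has a division ring of fractions $\Dscr$.
The result of substituting a product of two matrices into $f$ is recorded by
$$
\Delta f:=\sum\sum\nolimits_l a\,{\bf x}_{il}\otimes1\otimes{\bf x}_{lj}\,b
\ \in\ \Escr\otimes_\Tscr\Dscr\otimes_\Tscr\Escr .
$$
We call a sub-bimodule $\Nscr\subseteq\Escr$ with given generators
\emph{multiplicative} if each generator $f$ has an expression
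\begin{equation} \label{eq:mult}
\Delta f=\sum\nolimits_s g_s\otimes\delta_s\otimes h_s,\qquad
\mbox{where, for each $s$, $g_s\in\Nscr$ or $h_s\in\Nscr$.}
\end{equation}

\noindent\textbf{Definition.} A \emph{certificate} is a triple of finitely
generated multiplicative sub-bimodules $\Nscr^\rr,\Nscr^\cc,\Nscr$ of $\Escr$
such that:

(C1) each generator $f$ of $\Nscr^\rr$ vanishes at the unit matrix and satisfies
$f\circ\phi_{pp'}\in\Nscr^\rr$ for all $p,p'\in\Sigma^\rr$; the same holds for
$\Nscr^\cc$ and $\Sigma^\cc$;

(C2) each generator of $\Nscr$ belongs to $\Nscr^\rr\cap\Nscr^\cc$ and vanishes
at all $G_{pp'}$;

(C3) the form $\alpha{\bf x}\beta$ belongs to $\Nscr$.
\medskip

A certificate is a proof by induction on matchings, and its generators are the
induction hypotheses. The key fact is that finitely many such hypotheses always
suffice. It is proved in Appendix~B.

\begin{prop} \label{pr:cert}
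A graded quadratic formula is valid if and only if it has a certificate.
\end{prop}

\noindent\textbf{Proof of Theorem~\ref{tm:quad}.} Arithmetic and equality in
$\Dscr$ are computable, because common multiples in $\Tscr$ exist and can be
found by search. We have
$\Escr\otimes_\Tscr\Dscr\otimes_\Tscr\Escr
=(\Tscr\otimes_\Kset\Dscr\otimes_\Kset\Tscr)^{r^4}$. So, in the monomial basis
of $\Tscr$, an equality~\eqref{eq:mult} becomes a finite list of equalities in
$\Dscr$. Hence a certificate can be checked, provided it comes with the
expressions~\eqref{eq:mult} and with explicit combinations of generators for
all the memberships required.

Enumerate all such data and, in parallel, the elements of $\Sscr$. By
Lemma~\ref{lm:S} and Proposition~\ref{pr:cert}, we eventually find either a
certificate or an $x\in\Sscr$ with $\alpha x\beta\ne0$. The formula is valid in
the first case and not valid in the second. \hfill$\square$


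\section{An example: the generalized Laplace expansion} \label{sec:ex}

We illustrate certificates on a known identity; compare~\cite{TT,Good}. Let
$Y^\rr=I\sqcup I'$ and $Y^\cc=J\sqcup J'$, and let
$|I|-|I'|=|J|-|J'|+2k$. We omit the common rows and columns from the notation.
The identity is
\begin{multline} \label{eq:lap}
\sum_{\mu\subseteq J',\,|\mu|=k}(-q)^{\Inv(J,\mu)-\Inv(J'-\mu,\mu)}
[I\,|\,J\cup\mu]\,[I'\,|\,J'-\mu]\\
=\sum_{\nu\subseteq I,\,|\nu|=k}(-q)^{\Inv(I-\nu,\nu)-\Inv(I',\nu)}
[I-\nu\,|\,J]\,[I'\cup\nu\,|\,J'].
\end{multline}

Label the elements of $I,I',J,J'$ by the letters $i,i',j,j'$. Let $\Tscr$ be
generated by $u,v$ with $vu=-q\,uv$. Take $\alpha=(1,-1)$, $\beta=(1,1)^\top$,
$A_{i'}^\circ=A_j^\bullet=0$, and
\begin{align*}
A_i^\circ&=\diag(1,v^{-1}),&A_i^\bullet&=\diag(0,u),&A_{i'}^\bullet&=\diag(1,v),\\
A_j^\circ&=\diag(v^{-1},1),&A_{j'}^\circ&=\diag(u,0),&A_{j'}^\bullet&=\diag(v,1).
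\end{align*}
Move all factors $u$ to the right. Then the two diagonal entries produce the
two sides of~\eqref{eq:lap}, each multiplied by $v^{|J'|-|J|-k}u^k$.

The relation $vu=-q\,uv$ gives $\phi_{ii}(1)=\phi_{j'j'}(1)=0$. The other
values $\phi_{pp'}(1)$ are $q$, $1$ or $0$. Moreover,
$$
G_{ij}=v^{-1}\cdot1,\qquad G_{ij'}=u\cdot1,\qquad G_{i'j}=0,\qquad
G_{i'j'}=v\cdot1 .
$$
Let $\Nscr$ be generated by ${\bf x}_{12}$, ${\bf x}_{21}$ and
${\bf x}_{11}-{\bf x}_{22}$. Let $\Nscr^\rr=\Nscr^\cc$ have the additional
generators $u{\bf x}_{11}-{\bf x}_{11}u$ and $v{\bf x}_{11}-{\bf x}_{11}v$.
These forms say that the elements of $\Sscr$ are scalar matrices, and that
those of $\Sscr^\rr$ and $\Sscr^\cc$ are central. The values listed above show
that they form a certificate. So~\eqref{eq:lap} holds for all sizes.
\medskip

\noindent\underline{\em Remark 2.} The case $I=\emptyset$, $k=1$
gives~\eqref{eq:plucker}. The case $I'=\emptyset$, $|I|=k$ gives the other
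general identity of~\cite[Sec.~6.6]{DK}, where the exponent of $-q$ is printed
with the opposite sign. The sign in~\eqref{eq:lap} can be confirmed on the
instance $[1][23]=[13][2]-q^{-1}[12][3]$.


\section{A lower bound in the quantum case} \label{sec:hard}

We return to the formulas of Section~\ref{ssec:form}. A \emph{counter system}
is a finite directed graph with two distinguished vertices $v_0,v_1$, in which
each edge increases or decreases one of $h$ counters by 1. The
\emph{reachability problem} asks for a walk from $v_0$ to $v_1$ along which all
counters start at zero, stay nonnegative, and end at zero. By theorems of
Czerwi\'nski and Orlikowski~\cite{CO} and of Leroux~\cite{Ler}, no primitive
recursive algorithm solves this problem.

\begin{theorem} \label{tm:hard}
The reachability problem reduces in polynomial time to non-validity of
formulas. Hence no primitive recursive algorithm decides their validity.
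\end{theorem}

\begin{proof}
Let $\Sigma$ be the set of edges. Index the matrices by the vertices, and let
$\alpha,\beta$ be the unit vectors of $v_0,v_1$. For an edge $p$ from $v$ to
$v'$, the matrix $A(p,\emptyset,\emptyset)$ has one nonzero entry, in position
$(v,v')$. This entry is $a_it_1$ if $p$ increases counter $i$, and is
$(1-b_i)a_i^{-1}t_1^{-1}$ if $p$ decreases it. All other matrices are zero.

The value at a pattern is zero unless the pattern is a walk from $v_0$ to $v_1$
whose final counter values add up to zero. For such a walk the value is
$\prod(1-q^m)$. Here the product is over the decreasing steps, and $m$ is the
value of the counter just before the step. The product is nonzero exactly when
no counter is decreased at zero, that is, when all counters stay nonnegative.
In that case they all end at zero.
\end{proof}

The hardness here comes from the coefficients alone. Together with
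Theorem~\ref{tm:mod}, it shows that a false quantum formula can hold to an
extremely high order at $q=1$.

\begin{corollary} \label{cor:order}
There is no primitive recursive function $k(\cdot)$ such that every formula of
description length $s$ which is valid modulo $(q-1)^{k(s)}$ is valid.
\end{corollary}


\section{Concluding remarks and additional results} \label{sec:concl}

\subsection{An open question.}
Is exact validity of arbitrary quantum formulas decidable? A formula is valid
if and only if it is valid modulo every power of $q-1$. So, by
Theorem~\ref{tm:mod}, the question is whether the function in
Corollary~\ref{cor:order} can be chosen computable. By Theorem~\ref{tm:hard}, a
positive answer would contain the decidability of the reachability problem. We
do not know the answer even for formulas of degree 3 with entries in
$\Qset[q^{\pm1}]$. The obstacle is that the rational function in
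Lemma~\ref{lm:rec} would have noncommuting variables, and the dimension count
no longer applies.

\subsection{Several matrices and permanents.}
Theorem~\ref{tm:ord} extends to several independent generic matrices. Suppose
that the $e$-th factor is a minor of matrix number $m(e)$. Then the proof of
Lemma~\ref{lm:dual} retains only the squares in which $\rho$ and $\tau$
preserve $m(e)$. So it suffices to put $y_{ef}=\bar y_{ef}=0$ in the matrix $T$
whenever $m(e)\ne m(f)$. Through the Cauchy--Binet formula, this covers
identities involving minors of products of generic matrices.

The theorem also holds when all minors are replaced by permanents. One omits
the signs in Lemma~\ref{lm:dual} and uses the permanents of submatrices of $y$.


\appendix

\section{Appendix: Normal ordering and a proof of Proposition~\ref{pr:red}}

\subsection{An auxiliary lemma.}
Adjoin the $\xi_{ij}$ to $\Rscr_n$ as central variables, and extend $N$ to a
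$\Qset[q^{\pm1}][\xi]$-linear map $\Rscr_n[\xi]\to\Qset[q^{\pm1}][\xi]$. Put
$\tilde x_{ij}:=x_{ij}-\xi_{ij}$. For a sequence $B=((i_1,j_1),\ldots,(i_m,j_m))$,
define
$$
\psi(B):=N(\tilde x_{i_1j_1}\cdots\tilde x_{i_mj_m}).
$$
By~\eqref{eq:manin}, this is a homogeneous polynomial of degree $m$ in the
$\xi_{ij}$ with $i\in\{i_1,\ldots,i_m\}$ and $j\in\{j_1,\ldots,j_m\}$. Its
coefficients depend only on the relative order of these indices.

\begin{lemma} \label{lm:psi}
The polynomial $\psi(B)$ is divisible by $\hbar^{\lceil m/2\rceil}$.
\end{lemma}

\begin{proof}
We show by induction on $l$ that $\hbar^l$ divides $\psi(B)$ whenever
$m\ge2l-1$. For $l=0$ there is nothing to prove. Let $l\ge1$, so that $m\ge1$.

If $B$ is lexicographically ordered, then so is each of its subsequences. Hence
$\psi(B)=\prod_s(\xi_{i_sj_s}-\xi_{i_sj_s})=0$. In general, sort $B$ by
transposing neighbors. The commutator of two elements $\tilde x$ equals that of
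the corresponding generators $x$. By~\eqref{eq:manin}, it is $\hbar$ times a
combination, over $\Qset[q^{\pm1}][\xi]$, of products of at most two elements
$\tilde x$. So $\psi(B)$ is $\hbar$ times a combination of polynomials
$\psi(B')$, where each $B'$ has length at least $m-2\ge2(l-1)-1$. The induction
hypothesis applies to them.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:red}.}
We treat the coefficients and the products of minors separately, and then
combine them.
\smallskip

\noindent\underline{\emph{Step 1: the coefficients.}} Consider the
finite-dimensional space
$$
Q:=\Qset[q,b_1,\ldots,b_h]\,/\,(q-1,b_1-1,\ldots,b_h-1)^k .
$$
The algebra $\Wscr$ acts on $Q[t^{\pm1}]$. The elements $q,b_i,t_i$ act by
multiplication, and $a_i$ acts by the substitution $b_i\mapsto qb_i$. These
operators are well defined and invertible, and they satisfy the relations of
$\Wscr$. For $g\in\Wscr$, the residue of $\ev(g)$ modulo $\hbar^k$ is obtained
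by applying $g$ to 1, setting all $b_i=1$, and taking the constant term in $t$.
Replace the entries of the formula by the matrices of this action. We get
\begin{equation} \label{eq:cj}
c(w)\equiv\sum\nolimits_{j<k}\hbar^jc_j(w)\pmod{\hbar^k},
\end{equation}
where each $c_j$ is the coefficient function of an ordinary formula.
\smallskip

\noindent\underline{\emph{Step 2: the minors.}} Fix a word $w$. A
\emph{placement} is a set $D$ of triples $(e,i,j)$ with $i\in I_e$ and
$j\in J_e$, no two of which share $(e,i)$ or $(e,j)$. It is \emph{full} if it
gives a bijection $I_e\to J_e$ for every $e$. An \emph{inversion} of $D$ is a
pair of triples $(e,i,j),(e,i',j')$ in $D$ with $i<i'$ and $j>j'$; let $\ell(D)$
be their number. We list the triples by increasing $(e,i)$, and use this order
to define the products $x_D,\xi_D$ and the polynomial $\psi(D)$. Then
$$
[w]=\sum\nolimits_{\Gamma\ {\rm full}}(-1)^{\ell(\Gamma)}
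q^{\ell(\Gamma)}x_\Gamma .
$$
We have $q^{\ell(\Gamma)}=\sum_H\hbar^{|H|}$, where $H$ runs over the sets of
inversions of $\Gamma$. Substituting $x=\tilde x+\xi$ gives
$N(x_\Gamma)=\sum_{B\subseteq\Gamma}\psi(B)\,\xi_{\Gamma-B}$. Group the pairs
$(H,B)$ by the set $D$ of triples that occur in $H$ or in $B$, and put
$$
\omega(D):=\sum\nolimits_{(H,B)}\hbar^{|H|}\,\psi(B)\,\xi_{D-B},
$$
the sum being over the pairs with the given $D$. This is a homogeneous
polynomial of degree $|D|$ in $\xi$, and it does not depend on $\Gamma$. Since
$|D|\le2|H|+|B|$, Lemma~\ref{lm:psi} shows that $\omega(D)$ is divisible by
$\hbar^k$ when $|D|>2k-2$. The cofactor expansion sums over the full
$\Gamma\supseteq D$, and yields
\begin{equation} \label{eq:Nw}
N([w])\equiv\sum_{|D|\le2k-2}(-1)^{\ell(D)+\pi(D)}\,\omega(D)
\prod_{e=1}^d\langle I_e-I_e(D)\,|\,J_e-J_e(D)\rangle\pmod{\hbar^k}.
\end{equation}
Here $I_e(D)$ and $J_e(D)$ are the rows and columns that $D$ uses in the $e$-th
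factor, and
$$
\pi(D):=\sum\nolimits_{(e,i,j)\in D}\big(|I_e\cap[i]|+|J_e\cap[j]|\big).
$$
A monomial of $\omega(D)$ is a product of $|D|$ minors of size 1. Adding empty
minors, we write each term of~\eqref{eq:Nw} as a product of $d':=d+2k-2$
ordinary minors.
\smallskip

\noindent\underline{\emph{Step 3: a finite description.}} Let
$s_1<\cdots<s_m$ be the numbers that occur in $D$ as row or column indices;
then $m\le4k-4$. The \emph{type} of a term of~\eqref{eq:Nw} consists of $D$ and
the chosen monomial of $\omega(D)$, with $s_1,\ldots,s_m$ renamed as
$1,\ldots,m$. There are finitely many types. The coefficient of the monomial
and the sign $(-1)^{\ell(D)}$ depend only on the type, and they can be
computed.

Fix a type. Its terms correspond to the choices of $s_1<\cdots<s_m$ for which
the required memberships $i\in I_e$ and $j\in J_e$ hold. They can be generated
while $w$ is read from left to right. After position $i$ we remember the number
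of positions chosen so far, and the parities of $|I_e\cap[i]|$ and
$|J_e\cap[i]|$. At a chosen position we check the memberships, multiply by the
contribution to $(-1)^{\pi(D)}$, and change the letter as the type prescribes.
At any other position we copy the letter.

Thus we have matrices $B(\omega,\omega')$, for $\omega\in\Omega_d$ and
$\omega'\in\Omega_{d'}$, and vectors $\gamma,\delta$, all with entries $0,\pm1$.
The matrix $B(\omega,\omega')$ is zero unless the two pattern letters agree. Up
to the constant factor attached to the type, the sum of its terms is
$$
\sum\nolimits_{w'}\gamma B(w_1,w'_1)\cdots B(w_n,w'_n)\delta\;\langle w'\rangle .
$$
Let $A_j(\omega)$ be the matrices defining $c_j$ in~\eqref{eq:cj}. Multiply the
last expression by $c_j(w)$ and sum over the words $w$ with pattern $p$. The
result is the value at $p$ of the ordinary formula with the matrices
$$
A'(\omega'):=\sum\nolimits_{\omega}A_j(\omega)\otimes B(\omega,\omega')
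$$
and with the tensor products of the corresponding vectors. Take direct sums
over $j$ and over the types, and collect the powers of $\hbar$. This gives the
required formulas. Every step is bounded explicitly in terms of the input, so
the construction is primitive recursive. \hfill$\square$


\section{Appendix: Proof of Proposition~\ref{pr:cert}}

Suppose first that a certificate exists. For a sub-bimodule $\Nscr'$ of
$\Escr$, let $V(\Nscr')$ be the set of matrices at which its generators, and
hence all its elements, vanish. Evaluating~\eqref{eq:mult} gives
$$
f(xy)=\sum\nolimits_sg_s(x)\,\delta_s\,h_s(y).
$$
So $V(\Nscr')$ is closed under products when $\Nscr'$ is multiplicative.
By~(C1), $\Sscr^\rr\subseteq V(\Nscr^\rr)$ and $\Sscr^\cc\subseteq V(\Nscr^\cc)$.
By~(C2), $V(\Nscr)$ contains these two monoids and all $G_{pp'}$, and therefore
it contains $\Sscr$. Now (C3) and Lemma~\ref{lm:S} show that the formula is
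valid.

Conversely, let the formula be valid. Take for $\Nscr^\rr,\Nscr^\cc,\Nscr$ the
sets of all forms that vanish on $\Sscr^\rr,\Sscr^\cc,\Sscr$, respectively. The
algebra $\Tscr\otimes_\Kset\Tscr^{\rm op}$ is again a quantum torus, so it is
Noetherian, and $\Escr$ is a free module of finite rank over it. Hence the
three sub-bimodules are finitely generated. Conditions (C1) and (C2) follow
from the definitions of the monoids, and (C3) follows from Lemma~\ref{lm:S}. It
remains to prove the following.

\begin{lemma}
Let $\Sscr'$ be a multiplicatively closed set of $r\times r$ matrices over
$\Tscr$, and let $\Nscr'$ consist of all forms vanishing on $\Sscr'$. Then every
$f\in\Nscr'$ has an expression~\eqref{eq:mult} with respect to $\Nscr'$.
\end{lemma}

\begin{proof}
Put $Q:=\Escr/\Nscr'$, and regard $Q$ as a set of functions $\Sscr'\to\Tscr$.
Finitely many elements of $\Dscr$ have a common right denominator. So every
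element of $Q\otimes_\Tscr\Dscr$ has the form $g\otimes b^{-1}$ with $g\in Q$
and $b\in\Tscr$. The function $x\mapsto g(x)b^{-1}$ vanishes on $\Sscr'$ only if
$g=0$. Thus $Q\otimes_\Tscr\Dscr$ embeds in the right $\Dscr$-space of functions
$\Sscr'\to\Dscr$. Symmetrically, $\Dscr\otimes_\Tscr Q$ embeds in the left
$\Dscr$-space of such functions.

Write the image of $\Delta f$ in
$$
Q\otimes_\Tscr\Dscr\otimes_\Tscr Q
=(Q\otimes_\Tscr\Dscr)\otimes_\Dscr(\Dscr\otimes_\Tscr Q)
$$
as $\sum_sg_s\otimes h_s$, with the $h_s$ left linearly independent over
$\Dscr$. For $x,y\in\Sscr'$ we have $xy\in\Sscr'$, and hence
$$
\sum\nolimits_sg_s(x)\,h_s(y)=f(xy)=0.
$$
For fixed $x$, this is a left linear relation between the functions $h_s$.
Therefore all $g_s(x)=0$. Since $x$ is arbitrary, all $g_s$ are zero, and so is
the image of $\Delta f$.

By right exactness of the tensor product, $\Delta f$ lies in the sum of the
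images of $\Nscr'\otimes_\Tscr\Dscr\otimes_\Tscr\Escr$ and
$\Escr\otimes_\Tscr\Dscr\otimes_\Tscr\Nscr'$. This is the required expression.
\end{proof}

Proposition~\ref{pr:cert} is proved. \hfill$\square$

\end{document}
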